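# Global cosmological dynamics of tachyonic teleparallel dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global dynamics of a tachyon field non-minimally coupled to torsion in a flat FRW universe. For an arbitrary coupling function and any potential of bounded slope, every solution is proved to start in a scaling era. With dust, this field-matter-dominated era ("φMDE") carries a free parameter which the usual variables hide. Every solution ends in a de Sitter state, at a zero of the effective Planck mass, or with the field running to infinity. For the exponential potential and asymptotically constant couplings, we give a necessary and sufficient condition for all solutions to reach the field-dominated attractor. We also prove that a φMDE can be followed by stable acceleration at constant $\alpha\equiv f_{,\phi}/\sqrt f$, although a dynamically changing $\alpha$ was previously held to be necessary.

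## 1 Introduction

The expansion of the universe is accelerating [1], and the cause is unknown. Apart from a cosmological constant, the usual candidates are a scalar field and a modified gravitational action [2]. A model of either kind must contain a matter era and an accelerated era, and its solutions must pass from the first to the second.

Teleparallel dark energy combines both ideas by coupling a canonical scalar field to the torsion scalar [3]. Its de Sitter states are governed by an effective potential [4], and global phase portraits have been drawn for particular potentials [5]. A future singularity at finite scale factor occurs where the effective Planck mass vanishes [6].

The tachyonic version was proposed in Ref. [7], and the work closest to ours is its dynamical analysis by Otalora [8]. He found critical points describing a φMDE, that is, a matter era in which the field holds a fixed fraction of the energy density [9]. He also found a locally stable accelerated solution, and illustrated the passage between the two with one numerical orbit. He concluded that such a history requires a dynamically changing coefficient $\alpha\equiv f_{,\phi}/\sqrt f$, where $f$ is the coupling function. Later studies changed the kinetic term or the coupling [10, 11], again using linear stability and numerical integration. To our knowledge, it has remained open which solutions actually follow this history.

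In this paper we answer that question with the following results.

1. Every solution starts in a scaling era, whatever the coupling function (Theorem 1).
2. Every solution has one of three late-time behaviours (Theorems 2 and 3).
3. A dynamically changing $\alpha$ is not necessary (Theorem 4).
4. For the couplings of Ref. [8] with changing $\alpha$, and for a wider class, the passage to the field-dominated attractor occurs for an open set of solutions. One inequality decides whether it occurs for all of them (Theorem 5).

Several of our tools come from elsewhere. Monotone functions are standard in rigorous cosmology [12, 13]. The labelling of solutions by data at the singularity follows the viewpoint of Ref. [14], and the use of the Liouville measure goes back to Ref. [15]. The effective potential is that of Ref. [4].

## 2 Tachyon field in General Relativity

We set $\kappa^2=8\pi G=1$. A homogeneous tachyon has Lagrangian $-V\sqrt{1-\dot\varphi^2}$. We write

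$$x=\dot\varphi,\qquad \mu=(1-x^2)^{-1/2},\qquad E=\mu V,\qquad P=xE,\tag{1}$$

so that $E=\sqrt{V^2+P^2}$. Here $E$ is the energy density and $P$ is the momentum density. The pressure is $-V^2/E$, so the field behaves as dust when $|x|\to1$ [16].

As in Refs. [8, 17], we use the field $\phi$ defined by $d\phi=\sqrt V\,d\varphi$, with slope $\lambda=-V_{,\phi}/V$. The inverse square potential then becomes $V=V_0e^{-\lambda\phi}$ with constant $\lambda$. It has a field-dominated power-law solution with $\sqrt3\,x=\lambda(1-x^2)^{1/4}$ [18].

## 3 Tachyonic teleparallel dark energy

The action of Ref. [8] is

$$S=\int d^4x\,e\left[\frac{F(\phi)}{2}\,T-V(\phi)\sqrt{1-\frac{\partial_\mu\phi\,\partial^\mu\phi}{V(\phi)}}\right]+S_m,\qquad F\equiv1+2\xi f,\tag{2}$$

where $e$ is the tetrad determinant and $T$ is the torsion scalar. Matter is a fluid of barotropic index $\gamma$. Throughout we assume:

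- $F$ and $V$ are $C^2$ functions on the real line;
- $V>0$ and $\lambda(\phi)$ is bounded;
- $1\le\gamma<2$.

Define the effective potential $W\equiv FV$. For the flat FRW tetrad, the field equations of Ref. [8] take the following form in the variables (1):

$$3FH^2=\rho\equiv\rho_m+E,\tag{3}$$

$$\dot\phi=\sqrt V\,P/E,\qquad \dot\rho_m=-3\gamma H\rho_m,\tag{4}$$

$$\dot P+3HP=-\sqrt V\left(\frac{VV_{,\phi}}{E}+\rho\,\frac{F_{,\phi}}{F}\right)=-\frac{\sqrt V}{F}\left[\frac VE\,W_{,\phi}+F_{,\phi}\,(\rho_m+xP)\right].\tag{5}$$

By (3), the field stays in one connected component $J$ of $\{F>0\}$. Taking $H>0$, we obtain a $C^1$ autonomous system for $(\phi,P,\rho_m)\in J\times\mathbb R\times[0,\infty)$. A *solution* means a maximal solution with $\rho_m>0$, defined for $t_-<t<t_+$. We normalize the scale factor so that $\rho_m=a^{-3\gamma}$.

The cosmological parameters are those of Ref. [8]:

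$$\Omega_\phi=1-\Omega_m=1-\frac{\rho_m}{3H^2},\qquad \omega_{\rm eff}=-1-\frac{2\dot H}{3H^2},\qquad \Omega_\phi\,\omega_\phi=\omega_{\rm eff}-(\gamma-1)\Omega_m.\tag{6}$$

## 4 Phase-space analysis

Below, $c$ and $C$ denote positive constants that may depend on the solution and may change from line to line.

### 4.1 Monotone functions

Define

$$h\equiv FH,\qquad K\equiv3h^2a^{3\gamma}=F\rho\,a^{3\gamma}.\tag{7}$$

Equations (4) and (5) give $\dot E=-3HxP-\rho\dot F/F$. Differentiating $3h^2=F\rho$, we find that $\dot F$ cancels:

$$\dot h=-\tfrac12(\gamma\rho_m+xP)<0,\qquad \dot K=3h\,a^{3\gamma}(\gamma-x^2)E\ \ge\ 3h\,a^{3\gamma}\frac{V^2}{E}>0.\tag{8}$$

Since $\rho\ge V$ and $\rho\ge\rho_m$, we also have

$$W\le3h^2,\qquad F\le K.\tag{9}$$

Thus $h$ bounds $W$ towards the future, and $K$ bounds $F$ towards the past.

We introduce the dimensionless variables

$$z=\sqrt{\frac V\rho},\qquad \Sigma=\frac{\rho_m}{\rho},\qquad q=\frac P\rho,\qquad \nu=\frac{V^2}{E\rho},\qquad g=\gamma\Sigma+xq.\tag{10}$$

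They satisfy $\Sigma+xq+\nu=1$, $\mu z^2=1-\Sigma$ and $z^2=W/3h^2$, together with

$$z^4\le\nu\le z^2\le1-\Sigma,\qquad 1-\nu\le g\le\gamma-\nu.\tag{11}$$

The variable $y=\sqrt V/(\sqrt3H)$ of Ref. [8] equals $\sqrt F\,z$, and $\Omega_m=F\Sigma$. The model enters through the two functions

$$m\equiv\frac{F_{,\phi}}{\sqrt F},\qquad \sigma\equiv-\sqrt F\,\frac{W_{,\phi}}{W}=\lambda\sqrt F-m.\tag{12}$$

With a prime denoting $d/dN$, where $N=\ln a$, Eqs. (3)–(8) become

$$\phi'=\sqrt{3F}\,xz,\qquad(\ln h)'=-\tfrac32g,\qquad(\ln F)'=\sqrt3\,mxz,\tag{13}$$

$$(\ln z)'=\tfrac32g-\tfrac{\sqrt3}{2}\sigma xz,\qquad(\ln\Sigma)'=-3(\gamma-g)+\sqrt3\,mxz,\tag{14}$$

$$q'=3(g-1)q+\sqrt3\,z\,(\sigma\nu-m\Sigma),\tag{15}$$

$$x'=(1-x^2)\left[-3x+\sqrt3\,z\left(\sigma-\frac{m\Sigma}{1-\Sigma}\right)\right].\tag{16}$$

Two consequences will be used repeatedly:

$$\omega_{\rm eff}=g-1+\frac{2}{\sqrt3}\,mxz,\tag{17}$$

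$$\frac{d}{dt}\frac1h=\frac{3g}{2F}\ \ge\ \frac{3(1-z^2)}{2F}=\frac{3}{2F}-\frac{V}{2h^2}.\tag{18}$$

### 4.2 Early times

Let $Q\equiv a^3P$.

**Theorem 1.** *Every solution begins at a finite time, which we take to be $t=0$. As $t\to0$, we have $a\to0$, $y\to0$ and $\omega_{\rm eff}\to\gamma-1$. Moreover $(\phi,Q)\to(\phi_0,Q_0)\in J\times\mathbb R$, and*

$$\Omega_\phi\to\Omega_{\phi0}=\begin{cases}1-\dfrac{F(\phi_0)}{1+|Q_0|},&\gamma=1,\\[2mm]1-F(\phi_0),&\gamma>1.\end{cases}\tag{19}$$

*If $\Omega_{\phi0}\ne0$ then $\omega_\phi\to\gamma-1$. If $Q_0\neq0$ then $x\to\operatorname{sign}Q_0$.*

*For $\gamma=1$, each pair $(\phi_0,Q_0)$ with $Q_0\ne0$ belongs to exactly one solution. The solutions with $Q_0=0$ form a set of measure zero.*

**Proof.** Fix $t_1$ and consider $t\le t_1$.

*Step 1: the past is finite.* By (8) and (9), $h\ge c$ and $F\le K\le C$. Hence $\rho_m=3h^2/K\ge ch^2$, and (8) gives $d(1/h)/dt\ge c$. As $1/h$ is positive, $t_-$ is finite, and we set $t_-=0$. Also $H^2a^{3\gamma}\ge1/(3F)\ge c$, which integrates to

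$$a^{3\gamma/2}\ge ct.\tag{20}$$

*Step 2: the field converges.* The derivative $dV^{-1/2}/dt=\lambda x/2$ is bounded, so $V^{-1/2}$ has a limit at $t=0$. Suppose that this limit is zero. Then $V\ge c/t^2$, and so $\int_t^{2t}V\,dt\ge c/t$. On the other hand, (3) and (8) give

$$\dot K\cdot\left(-\frac{d}{dt}a^{-3\gamma}\right)\ge3\gamma\,\rho\,\frac{V^2}{E}\ge V^2 .$$

The Cauchy–Schwarz inequality and (20) then yield

$$\int_t^{2t}V\,dt\le\big[K(2t)-K(t)\big]^{1/2}a(t)^{-3\gamma/2}=o(1/t),$$

because $K$ has a finite limit at $t=0$. This is a contradiction. Therefore $V$ and $\dot\phi$ are bounded, and $\phi=\phi_0+O(t)$.

*Step 3: $F(\phi_0)>0$.* Since $V/h^2$ and $1/h$ are bounded, (18) shows that $\int_0dt/F$ converges. If $F(\phi_0)$ vanished, we would have $F\le Ct$ and the integral would diverge.

*Step 4: the limits.* If $a$ stayed away from zero, $\rho=K/(Fa^{3\gamma})$ would be bounded. The orbit would then remain in a compact set and could be continued, so in fact $a\to0$. It follows that $\rho\to\infty$ and $z\to0$. By (5),

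$$|Q'|\le Ca^3\rho/H\le Ca^{3-3\gamma/2},$$

which is integrable as $N\to-\infty$. Thus $Q\to Q_0$, and $a^3E=\sqrt{Q^2+a^6V^2}\to|Q_0|$.

Now $\Sigma=1/(1+a^{3\gamma}E)$ and $x=Q/(a^3E)$, which give (19) and the limit of $x$. We also have $g\to\gamma$: for $\gamma=1$ because $g=1-\nu$, and for $\gamma>1$ because $\Sigma\to1$. The limits of $\omega_{\rm eff}$ and $\omega_\phi$ follow from (17) and (6).

*Step 5: the data.* Let $\gamma=1$ and use $A=a^{3/2}$ as time, with $\dot A=\sqrt{3K}/2F$. Equations (4) and (5) become

$$\frac{d\varphi}{dA}=\frac{\partial\mathcal H}{\partial Q},\qquad\frac{dQ}{dA}=-\frac{\partial\mathcal H}{\partial\varphi},\qquad\mathcal H=\frac4{\sqrt3}\left[F\left(1+\sqrt{Q^2+A^4V^2}\right)\right]^{1/2}.\tag{21}$$

This Hamiltonian is $C^2$ except at $A=Q=0$. Data with $Q_0\ne0$ at $A=0$ therefore determine a unique solution.

The flow of (21) preserves the area $d\varphi\,dQ$. Let $I\subset J$ be compact, and let $U$ be a neighbourhood of $I\times\{0\}$. In any plane $A=\text{const}>0$, the solutions that lie in $U$ for all $A\le1/n$ occupy an area at most that of $U$. These sets increase with $n$, and their union contains all solutions with $\phi_0\in I$ and $Q_0=0$. The area of $U$ can be made arbitrarily small, and countably many $I$ cover $J$. ∎

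We say that a dust solution *starts in a φMDE* if $0<\Omega_{\phi0}<1$. For $\xi<0$ and $f>0$, every dust solution does so.

The limits $(x,y)=(\pm1,0)$ are the points I.b and I.c of Ref. [8]. There $\Omega_\phi=\mu y^2+1-F$ was evaluated with $\mu y^2=0$. However, $\mu$ diverges at these points, and for dust

$$\mu y^2\to F(\phi_0)\,\frac{|Q_0|}{1+|Q_0|}.$$

The value $\Omega_\phi=1-F$ thus describes only the null set $Q_0=0$. The additional term is the tachyon dust of Sec. 2, and it permits a φMDE for $\xi>0$ as well.

### 4.3 Late times

**Theorem 2.** *As $t\to t_+$, every solution has exactly one of the following behaviours.*

*(a) De Sitter state: $t_+=\infty$ and $(\phi,P,\rho_m)\to(\phi_*,0,0)$, where $\phi_*\in J$ and $W_{,\phi}(\phi_*)=0$.*

*(b) Vanishing Planck mass: $\phi$ tends to a finite endpoint $\phi_s$ of $J$. If $F_{,\phi}(\phi_s)\ne0$, then $t_+<\infty$ and the solution ends in a big rip, with $\omega_{\rm eff}\to-\infty$ and*

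$$H\sim\frac{2}{3(t_+-t)L},\qquad\ln a\sim\frac23\ln L,\qquad L\equiv\ln\frac1{t_+-t}.\tag{22}$$

*(c) Runaway: $\phi\to+\infty$ or $\phi\to-\infty$, and $a\to\infty$.*

**Proof.** Suppose first that $\phi(t)$ has an accumulation point in $J$. Since $F\rho=3h^2$ decreases, the orbit then has a limit point in phase space, and so $t_+=\infty$. The set of limit points is invariant, and $h$ is constant on it. By (8) and (5), it consists of points $(\phi_*,0,0)$ with $W_{,\phi}(\phi_*)=0$.

We claim that $\phi$ converges. Otherwise it crosses some compact interval $I\subset J$ from left to right infinitely often, and $W_{,\phi}=0$ on $I$. While $\phi\in I$, the bound $0\le E-V\le xP$ gives

$$3HP=\sqrt{3/F}\;V\dot\phi+O(\rho_m+xP).$$

Equation (5) then reads

$$\dot P+\sqrt{3/F}\;V\dot\phi=O(\rho_m+xP).$$

Integrate this over successive crossings. The change in $P$ tends to zero. So does the integral of the right side, because $\rho_m+xP$ is integrable in time by (8). The remaining term is the fixed positive number $\int_I\sqrt{3/F}\,V\,d\phi$, a contradiction. This gives case (a).

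If $\phi(t)$ has no accumulation point in $J$, it tends to an end of $J$. Suppose that this end is infinite and that $a$ is bounded. Then $F\le3h^2/\rho_m$ is bounded, so $\phi'$ is bounded over a finite range of $N$. This is impossible, which gives case (c).

It remains to prove (22). Reflecting $\phi$ if necessary, we may assume $\phi\uparrow\phi_s$ and $F_{,\phi}(\phi_s)<0$. The integral $\int^{t_+}dt/F$ diverges. This is clear if $t_+=\infty$, and otherwise it follows from $F\le C(t_+-t)$. If $h$ had a positive limit, (18) would eventually give $d(1/h)/dt\ge1/F$, a contradiction. Hence $h\to0$.

In the first form of (5), we have $|3HP|\le3h\rho/F$, and the term containing $V_{,\phi}$ is bounded. The coupling term therefore dominates, and eventually $\dot P\ge c\rho/F\ge c/F$. Thus $P\to\infty$, $x\to1$ and $z\to0$.

Since $\dot\phi\to\sqrt{V(\phi_s)}$, the time $t_+$ is finite, and $F\sim k(t_+-t)$ for some $k>0$. Also $\Sigma=F/K\to0$, so $g\to1$. Integrating (18) gives $1/h\sim3L/2k$, and (22) follows from $H=h/F$. Finally, $\omega_{\rm eff}=g-1+2\dot F/3h\to-\infty$. ∎

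The scale factor diverges in (22), in contrast with the singularity of the canonical model [6]. The next theorem describes runaway solutions.

**Theorem 3.** *Consider a solution of type (c). All hypotheses refer to the end of $J$ that it approaches.*

*(i) If $m\to0$ and $\sigma\to\sigma_\infty\in\mathbb R$, then $\Omega_\phi\to1$, $x\to x_c$ and $\omega_{\rm eff}\to x_c^2-1$, where*

$$\sqrt3\,x_c=\sigma_\infty(1-x_c^2)^{1/4},\qquad x_c^2=\frac{\sigma_\infty^2}{18}\left(\sqrt{\sigma_\infty^4+36}-\sigma_\infty^2\right).\tag{23}$$

*The limit is accelerated if and only if $\sigma_\infty^2<2\sqrt3$.*

*(ii) If $\sigma\to+\infty$, $F\ge c$ and $F_{,\phi}/F$ is bounded, then $\liminf\dot a=0$. In particular, acceleration cannot last forever.*

**Proof.** (i) Wherever $|\sigma|\le\bar\sigma$, Eqs. (11) and (14) give $(\ln z)'\ge\frac32(1-z^2)-\frac{\sqrt3}2\bar\sigma z$. Hence there is a number $z_*\in(0,1)$, depending only on $\bar\sigma$, such that

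$$z'\ge z\qquad\text{whenever }z\le z_*.\tag{24}$$

Since $N\to\infty$, we have $z\ge z_*$ at all late times. Then

$$\nu\ge z_*^4,\qquad 1-\Sigma\ge z_*^2,\qquad 1-x^2\ge z_*^4.$$

Equation (14) gives $(\ln\Sigma)'\le-3z_*^4+o(1)$. As $(\ln F)'\to0$, both $\Sigma$ and $\Omega_m=F\Sigma$ tend to zero.

Using $z=(1-x^2)^{1/4}(1-\Sigma)^{1/2}$, Eq. (16) becomes

$$x'=(1-x^2)\left[-3x+\sqrt3\,\sigma_\infty(1-x^2)^{1/4}+o(1)\right].$$

The function $x/(1-x^2)^{1/4}$ is strictly increasing. Apart from the $o(1)$ term, the bracket is therefore positive for $x<x_c$ and negative for $x>x_c$. At late times and outside any neighbourhood of $x_c$, the derivative $x'$ points towards $x_c$ and is bounded away from zero. Thus $x\to x_c$ and $g\to x_c^2$, and (17) gives the limit of $\omega_{\rm eff}$. By (23), $x_c^2<2/3$ is equivalent to $\sigma_\infty^2<2\sqrt3$.

(ii) Suppose that $\dot a=aH\ge c$ at late times. Then

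$$|m|\Sigma\le C\sqrt F\,\frac{\rho_m}{FH^2}\le Ca^{2-3\gamma}\to0.$$

Since $|q|\le1$ and $|g-1|\le1$, integrating (15) over one e-fold gives $\int_N^{N+1}\sigma z\nu\,dN\le C$. We have $z\nu\ge\nu^{3/2}$ and $\sigma\to\infty$, so Hölder's inequality gives $\int_N^{N+1}\nu\,dN\to0$. By (11) and (13), $h\le a^{-3/2+o(1)}$. Hence $\dot a=ah/F\to0$, a contradiction. ∎

From now on we take $V=V_0e^{-\lambda\phi}$ with constant $\lambda>0$, as in Ref. [8]. The opposite sign follows by reflecting $\phi$.

## 5 Constant α

### 5.1 Critical points

Here $f=\alpha^2\phi^2/4$, so that

$$F=1+b\phi^2,\qquad b\equiv\tfrac12\xi\alpha^2,\qquad W_{,\phi}=-V\,(\lambda b\phi^2-2b\phi+\lambda).$$

For $b>\lambda^2$, the effective potential has a local minimum $\phi_-$ and a local maximum $\phi_+$, where

$$\phi_\pm=\frac{1\pm\sqrt{1-\lambda^2/b}}{\lambda}>0.$$

These are the de Sitter points I.d and I.e of Ref. [8]. The results of this section are collected in Table 1.

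*Table 1. Late-time behaviour for constant $\alpha$ and dust.*

| Range | Critical points of $W$ in $J$ | Future |
|---|---|---|
| $b<0$ | one maximum | big rip, except on a surface |
| $0<b<\lambda^2$ | none | runaway, no lasting acceleration |
| $b>\lambda^2$ | minimum and maximum | an open set goes from a φMDE to de Sitter |

**Theorem 4.** *Let $\gamma=1$.*

*(i) If $b<0$, all solutions end in the big rip (22), except those on the two-dimensional stable manifold of a de Sitter saddle.*

*(ii) If $0<b<\lambda^2$, all solutions have $\phi\to+\infty$ and $\liminf\dot a=0$.*

*(iii) If $b>\lambda^2$, that is, $\xi\alpha^2>2\lambda^2$, a non-empty open set of solutions starts in a φMDE and tends to the stable de Sitter point $\phi_-$. On this set, $\Omega_{\phi0}$ takes every value in some interval $(\Omega_1,1)$.*

*(iv) If $b\ge8\lambda^2/5$, it takes every value in $(0,1)$.*

Part (i) confirms the obstruction found in Ref. [8] for $\xi<0$. Parts (iii) and (iv) show that the obstruction does not extend to $\xi>0$.

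### 5.2 Stability

Linearizing (4) and (5) at a de Sitter point with Hubble rate $H_*$ gives the eigenvalue $-3\gamma H_*$ and the two roots of

$$\tau^2+3H_*\tau+W_{,\phi\phi}/F=0.\tag{25}$$

A non-degenerate minimum of $W$ is therefore asymptotically stable. A non-degenerate maximum is a hyperbolic saddle with one unstable direction.

**Proof of (i).** The interval $J$ is bounded, and $F$ has simple zeros at its ends. The quadratic factor of $W_{,\phi}$ has opposite signs at these ends. Thus $W$ has exactly one critical point in $J$, a non-degenerate maximum. The claim follows from Theorem 2 and the stable manifold theorem.

**Proof of (ii).** Here $J=\mathbb R$ and $W$ has no critical point. Since $W\to\infty$ as $\phi\to-\infty$, the bound (9) leaves only $\phi\to+\infty$. Theorem 3(ii) then applies.

**Proof of (iii).** Let $\mathcal B$ be the set of points with $\rho_m>0$ whose orbits tend to $(\phi_-,0,0)$. It is open. It is also connected, because it contains a small half-ball around the equilibrium and each of its orbits enters that half-ball.

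The function $\Omega_{\phi0}$ is continuous on $\{\rho_m>0\}$. Indeed, $K=F(1+\sqrt{Q^2+A^4V^2})$ increases with time. The past of a compact set of data therefore lies in a bounded region of the $(\phi,Q)$ plane. The vector field (21) is bounded there, so the convergence to $(\phi_0,Q_0)$ is locally uniform.

The values of $\Omega_{\phi0}$ on $\mathcal B$ thus form an interval, and they are all less than 1. It suffices to show that their supremum is 1. Let $\mathcal B_0$ be the set of data $(\phi_0,Q_0)$ with $Q_0\neq0$ whose solutions lie in $\mathcal B$.

First, $\mathcal B_0$ has infinite area. For all large $A$, the slice $\rho_m=A^{-2}$ of $\mathcal B$ contains a fixed rectangle in $(\phi,P)$. Since $Q=A^2P$, this rectangle has area $cA^2$ in the measure $d\varphi\,dQ$. The flow (21) preserves this measure, and the solutions with $Q_0=0$ form a null set.

Second, $\phi_0$ is bounded above on $\mathcal B_0$. Throughout $\mathcal B$ we have $3h^2\ge W(\phi_-)$. Choose $\phi_1>\phi_+$ such that $W\le W(\phi_-)/2$ for $\phi\ge\phi_1$. In that region $z^2\le1/2$, and (18) gives $d(1/h)/dt\ge3/(4F)$. A solution in $\mathcal B$ with $\phi_0>\phi_1$ must travel to $\phi_1$, and $|\dot\phi|<\sqrt V$. Hence

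$$\int_{\phi_1}^{\phi_0}\frac{d\phi}{F\sqrt V}\le\frac43\sqrt{\frac3{W(\phi_-)}}.$$

The left side diverges as $\phi_0\to\infty$, so $\phi_0\le\phi_2$ for some fixed $\phi_2$.

Now suppose that $\Omega_{\phi0}\le1-\epsilon$ on $\mathcal B$ for some $\epsilon>0$. By (19), $|Q_0|\le F(\phi_0)/\epsilon$ on $\mathcal B_0$. Its area would then be at most

$$\frac2\epsilon\int_{-\infty}^{\phi_2}\frac{F}{\sqrt V}\,d\phi<\infty,$$

a contradiction. This proves (iii).

**Proof of (iv).** For $b\ge8\lambda^2/5$ we have

$$W\!\left(\tfrac{3}{2\lambda}\right)\ge4.6\,e^{-3/2}\,V_0>V_0=W(0),$$

and so $W(\phi_+)>W(0)$. We can therefore choose $\phi_l<0$ and $\phi_r\in(\phi_-,\phi_+)$ with $W(\phi_l)=W(\phi_r)\equiv W_b$ and $W\le W_b$ between them. Put $F_b=\min\{F(\phi_l),F(\phi_r)\}>1$.

Take data with $\phi_l<\phi_0<\phi_r$, $Q_0\ne0$ and

$$F(\phi_0)(1+|Q_0|)<F_b.\tag{26}$$

The left side is the initial value of $K$. For dust, (8) reads $dK/d(a^3)=W/\mu$. As long as $\phi\in[\phi_l,\phi_r]$, it follows that

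$$K<F_b+a^3W_b.$$

But $K\ge F+a^3W$ always holds, and at either endpoint this is at least $F_b+a^3W_b$. The field therefore never reaches an endpoint. By Theorem 2 it tends to $\phi_-$, the only critical point in the interval.

Condition (26) holds for $\phi_0=0$ and small $Q_0$, and then $\Omega_{\phi0}=|Q_0|/(1+|Q_0|)$ is arbitrarily small. The interval of values found in (iii) thus contains $(0,1)$. ∎

## 6 Dynamically changing α

### 6.1 Critical points

We now consider any coupling for which

$$F\to F_\infty>0,\qquad F_{,\phi}\to0\qquad\text{as }\phi\to+\infty.\tag{27}$$

Let $J$ be the component of $\{F>0\}$ that extends to $+\infty$.

Reference [8] assumes that $\alpha$ is a function of $u=\sqrt f$ with a simple zero $u_c$, which the field approaches as $\phi\to+\infty$. Since $F_{,\phi}=2\xi\alpha u$, this is a special case of (27), with $F_\infty=1+2\xi u_c^2$. Here $f$ need not be monotone, and no rate of convergence is assumed.

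Under (27), Theorem 3(i) applies with $\sigma_\infty=\lambda\sqrt{F_\infty}$. The limit (23) is the point II.c of Ref. [8], which is accelerated for $\lambda^2F_\infty<2\sqrt3$.

**Theorem 5.** *Assume (27), and consider solutions with $\phi\in J$.*

*(i) There is a number $\phi_R$ such that every solution with $\phi_0\ge\phi_R$ tends to II.c. For dust, these solutions realize every value $\Omega_{\phi0}\in(1-F_\infty,1)$.*

*(ii) All solutions tend to II.c if and only if*

$$F_{,\phi}<\lambda F\qquad\text{throughout }J.\tag{28}$$

### 6.2 Stability

**Proof of (i).** Choose $\phi_1$ such that on $[\phi_1,\infty)$ we have $0<F\le\bar F$, $W_{,\phi}<0$ and $|\sigma|\le\bar\sigma$. Take $z_*$ from (24) and put $d=\sqrt{3\bar F}\,z_*$. Since $W\to0$ at $+\infty$, we can choose $\phi_R>\phi_1+d$ with

$$W(\phi_R-d)<z_*^2\,W(\phi_1).$$

A solution with $\phi_0\ge\phi_R$ starts with $z\to0$. While $z\le z_*$ and $\phi>\phi_1$, Eqs. (13) and (24) give $|\phi'|\le\sqrt{3\bar F}\,z'$. Hence $|\phi-\phi_0|\le d$ until $z$ first equals $z_*$. From that moment on, the monotonicity of $h$ gives

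$$W\le3h^2\le W(\phi_R-d)/z_*^2<W(\phi_1).$$

The field therefore never reaches $\phi_1$. By Theorem 2, $\phi\to+\infty$, and Theorem 3(i) gives convergence to II.c.

Given $\Omega\in(1-F_\infty,1)$, choose $\phi_0>\phi_R$ with $F(\phi_0)>1-\Omega$. For dust, (19) then determines a value $|Q_0|>0$ with $\Omega_{\phi0}=\Omega$.

**Proof of (ii).** Condition (28) states that $W_{,\phi}<0$ on $J$. Suppose that it holds. Then $W$ cannot vanish at a finite left end of $J$, so $J=\mathbb R$, and cases (a) and (b) of Theorem 2 are excluded. We must still exclude $\phi\to-\infty$.

Along such a solution, $W$ and $V$ would be bounded below at late times. By (9), this gives $h\ge c$, $z\ge c$ and $F\le C$. Then (13) gives $\int^\infty g\,dN<\infty$. Moreover $\sigma>0$ and $m=\lambda\sqrt F-\sigma\le C$.

Put $q_-=\max\{-q,0\}$. Using $\Sigma\le g$ in (15), we obtain almost everywhere

$$q_-'\le-3q_-+Cg,$$

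and so $\int^\infty q_-\,dN<\infty$. Since $x=q/(1-\Sigma)$ and $1-\Sigma\ge z^2\ge c$, Eq. (13) gives $\phi'\ge-Cq_-$. Thus $\phi$ is bounded below, a contradiction. Hence $\phi\to+\infty$, and Theorem 3(i) applies.

Conversely, suppose that (28) fails. Since $W_{,\phi}<0$ for large $\phi$, there is a critical point $\phi_*\in J$. In the linearization at $(\phi_*,0,0)$, the perturbation of $\rho_m$ decays independently at the rate $3\gamma H_*$. The stable subspace is therefore transverse to $\rho_m=0$. Whether or not the equilibrium is hyperbolic, its stable manifold is tangent to this subspace, and so contains points with $\rho_m>0$. These solutions tend to a de Sitter state and not to II.c. ∎

Two examples illustrate the criterion.

First, take $\xi<0$ and $f=1+\tanh k\phi$, with $k>0$ and $F_\infty=1+4\xi>0$. Then (28) holds and $F<1$ everywhere. If $\lambda^2F_\infty<2\sqrt3$, *every* dust solution starts in a φMDE and ends in accelerated expansion.

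Second, the example of Ref. [8] has $\alpha=u_c-u$, $u>u_c$ and $\xi<0$. Since $u_{,\phi}=\alpha/2$, it corresponds to $u=u_c+Ce^{-\phi/2}$. Part (i) proves that the transition seen numerically there occurs for an open set of solutions.

In this example, however, $F$ has a simple zero $\phi_s$ at the left end of $J$, so (28) fails. Choose $\phi_1>\phi_s$ with $W_{,\phi}>0$ on $(\phi_s,\phi_1]$. By (9), the non-empty open set of data with $\phi<\phi_1$ and $3h^2<W(\phi_1)$ never reaches $\phi_1$. By Theorem 2, all these solutions end in a big rip, so II.c is only a local attractor.

## 7 Concluding remarks

The two monotone functions $FH$ and $(FH)^2a^{3\gamma}$ control tachyonic teleparallel cosmology for arbitrary couplings. The scaling era found in Ref. [8] turns out to be the past of every solution. With dust, its field fraction depends on the initial momentum as well as on the initial field.

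This second parameter changes the main conclusion of Ref. [8]. A constant $\alpha$ allows a φMDE followed by stable de Sitter expansion whenever $\xi\alpha^2>2\lambda^2$. For asymptotically constant couplings, the field-dominated solution attracts all solutions exactly when $FV$ has negative slope everywhere.

Our results concern the flat homogeneous background with a single fluid. They do not address perturbations, caustics or observational bounds. For $\lambda^2<b<8\lambda^2/5$, we have not determined how small $\Omega_{\phi0}$ can be on solutions that reach de Sitter space. Theorem 2 also covers multiple zeros of $F$ and runaways outside the hypotheses of Theorem 3, but we have not derived the expansion law in those cases.
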